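\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rp}{\mathbb{R}P^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\renewcommand{\to}{\longrightarrow}

\begin{document}

\title{Braid groups of non-orientable surfaces and the Lefschetz fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be the connected sum of $g\geqslant 3$ projective planes, and let $m,n\geqslant 1$. Gon\c{c}alves and Guaschi proved that the Fadell-Neuwirth fibration $F_{n+m}(M)\to F_n(M)$ and the induced homomorphism $P_{n+m}(M)\to P_n(M)$ of pure braid groups have sections precisely when $n=1$. We give a short proof that uses no presentation of these groups. Composing a section with those that exist over a single point produces fixed point free self-maps of $M$. Adding up their Lefschetz numbers shows that $n+g-2$ divides $g-1$.
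\end{abstract}

\section{Introduction}\label{sec:intro}

Artin's braid groups~\cite{A} extend to any connected surface $M$ by means of the \emph{configuration spaces}
\begin{equation*}
F_n(M)=\{(x_1,\ldots,x_n)\in M^n \mid \text{$x_i\neq x_j$ whenever $i\neq j$}\},
\end{equation*}
the \emph{pure braid group} on $n$ strings being $P_n(M)=\pi_1(F_n(M))$~\cite{FoN}. For $m,n\geqslant 1$, let $p\colon F_{n+m}(M)\to F_n(M)$ be the projection onto the first $n$ coordinates, and let $p_{\ast}$ be the induced homomorphism of fundamental groups. When $M$ has no boundary, $p$ is a locally-trivial fibration with connected fibre $F_m(M\setminus\{x_1,\ldots,x_n\})$~\cite[Theorem~3]{FaN}. If $M$ is also aspherical, this gives the Fadell-Neuwirth short exact sequence
\begin{equation*}
1\to P_m(M\setminus\{x_1,\ldots,x_n\})\to P_{n+m}(M)\stackrel{p_{\ast}}{\to} P_n(M)\to 1.
\end{equation*}

The \emph{splitting problem} asks when $p$ and $p_{\ast}$ have sections. They always do for the plane, which is the basis of Artin's combing of braids, and also for the torus and the Klein bottle~\cite{FaN}. The sphere was studied by Fadell~\cite{Fa}, and $\rp$ by Van Buskirk~\cite{vB} and by Gon\c{c}alves and Guaschi~\cite{GG2}. In answer to a question of Birman~\cite{Bi}, Gon\c{c}alves and Guaschi showed that for closed orientable surfaces of genus at least two, sections exist exactly when $n=1$~\cite{GG1}. They then settled the remaining surfaces with the following theorem, the main result of~\cite{GG3}.

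\begin{thm}[Gon\c{c}alves and Guaschi]\label{th:main}
Suppose that $M$ is a closed, connected, non-orientable surface of genus $g\geqslant 3$, and that $m,n\geqslant 1$. The following are equivalent:
\begin{enumerate}[(a)]
\item the homomorphism $p_{\ast}\colon P_{n+m}(M)\to P_n(M)$ has a section;
\item the fibration $p\colon F_{n+m}(M)\to F_n(M)$ has a section;
\item $n=1$.
\end{enumerate}
\end{thm}

The only earlier proof that we know of is that of~\cite{GG3}. It derives a presentation of $P_n(M)$, writes a section with undetermined coefficients modulo the commutator subgroup of the kernel, and analyses the equations that the relations impose on four families of coefficients. For orientable surfaces, Chen~\cite{C2} replaced calculations of this kind by an argument that combines the diagonal classes in degree two cohomology with her classification of the homomorphisms $P_n(M)\to\pi_1(M)$~\cite{C1}.

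Our proof of Theorem~\ref{th:main} needs no presentation, no classification of homomorphisms, and no homological information about $F_n(M)$ above degree one. The idea is that the sections which exist for $n=1$ obstruct all the others. A section of $p$ adds a point $f(x_1,\ldots,x_n)$ to each configuration. If $s\colon M\to F_n(M)$ is a section of any one of the $n$ coordinate projections, then $f\circ s$ has no fixed point, so its Lefschetz number vanishes. We sum these equations over $g-1$ choices of $s$, after which only $n$ integer traces remain.

Several ingredients come from earlier work. The case $n=1$ is~\cite[Theorem~1]{GG1}, and the construction of sections by retracting onto a circle and rotating it is a known device. Lemma~\ref{lem:homology} is also known: it can be read off from the presentation in~\cite{GG3}, and the description of the kernel in its proof is a homological form of that of Birman and Goldberg~\cite{Bi,Go}. We prove both facts directly. Studying the added point $f$ through its effect on (co)homology is the approach of~\cite{C2}. The link between sections and fixed points is classical for $n=1$, and is pursued for closed balls in~\cite{CGL}.

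Apart from the fibration $p$ and elementary topology, we use two textbook results.
\begin{enumerate}[(I)]
\item The Lefschetz fixed point theorem~\cite[Theorem~2C.3]{H}: if a self-map $u$ of a finite simplicial complex $X$ has no fixed point, then the alternating sum of the traces of $u$ on the spaces $H_q(X;\Q)$ is zero.
\item If $X$ is a connected CW complex and $Y$ is a $K(G,1)$, then every homomorphism $\pi_1(X)\to\pi_1(Y)$ is induced by a based map, which is unique up to based homotopy~\cite[Proposition~1B.9]{H}.
\end{enumerate}

Section~\ref{sec:homology} describes the first homology group of $F_n(M)$ modulo torsion, Section~\ref{sec:sections} constructs the maps $s$, and Section~\ref{sec:proof} deduces Theorem~\ref{th:main}.

\section{The first homology group of $F_n(M)$}\label{sec:homology}

From now on, $M$ is as in Theorem~\ref{th:main}. For a space $X$, let $H(X)$ be the quotient of $H_1(X;\Z)$ by its torsion subgroup, and for a map $u$, let $H(u)$ be the induced homomorphism.

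View $M$ as a sphere with $g$ cross-caps, and let $C_1,\ldots,C_g$ be their oriented core circles. Their classes $c_1,\ldots,c_g$ generate $H_1(M;\Z)$, subject to the single relation $2(c_1+\cdots+c_g)=0$. Hence $H(M)$ is free Abelian with basis $c_1,\ldots,c_{g-1}$. Since $H_2(M;\Q)=0$, result~(I) says that
\begin{equation}\label{eq:lefschetz}
\tr H(u)=1\quad\text{for every fixed point free map $u\colon M\to M$.}
\end{equation}

\begin{lem}\label{lem:homology}
The coordinate projections induce an isomorphism $H(F_n(M))\cong H(M)^n$.
\end{lem}

\begin{proof}
As $H(M^n)=H(M)^n$, it suffices to show that the homomorphism $H_1(F_n(M);\Z)\to H_1(M^n;\Z)$ induced by inclusion is surjective, and that its kernel consists of torsion elements.

We obtain $F_n(M)$ from the smooth manifold $M^n$ by removing the diagonals $\{x_i=x_j\}$. These are closed submanifolds of codimension two, any two of which meet in codimension four. A loop in general position misses them, which gives surjectivity.

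If a loop in $F_n(M)$ is null-homologous in $M^n$, it bounds a map of a compact oriented surface into $M^n$. In general position, this surface meets the diagonals transversely at finitely many points, each lying on just one diagonal. Deleting small discs about these points shows that the loop is homologous in $F_n(M)$ to a sum of \emph{meridians}. These are loops in which some $x_i$ runs once round a small circle centred at some $x_j$, all points other than $x_i$ being stationary.

Given a meridian $\mu$, choose an orientation-reversing loop in $M$ that is based at $x_j$ and avoids the other $n-2$ stationary points. Slide $x_j$ along this loop together with the circle about it, taken small enough to avoid those points throughout. The circle returns with its orientation reversed, so this is a free homotopy in $F_n(M)$ from $\mu$ to its inverse. Thus $2[\mu]=0$, and the kernel is annihilated by~$2$.
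\end{proof}

\section{Sections of the projections $F_n(M)\to M$}\label{sec:sections}

For $1\leqslant k\leqslant g-1$, let $E_k$ be the endomorphism of $H(M)$ that fixes $c_k$ and sends the other elements of the basis $c_1,\ldots,c_{g-1}$ to zero. Then
\begin{equation}\label{eq:sum}
E_1+\cdots+E_{g-1}=\id.
\end{equation}

\begin{lem}\label{lem:sections}
For all $1\leqslant i\leqslant n$ and $1\leqslant k\leqslant g-1$, there is a map $s_{i,k}\colon M\to F_n(M)$ whose $i$th coordinate is the identity of $M$, and each of whose other coordinates induces $E_k$ on $H(M)$.
\end{lem}

\begin{proof}
Identify $C_k$ with $\R/\Z$. By~(II), the homomorphism $\pi_1(M)\to H(M)\to\Z$ that takes the coefficient of $c_k$ is induced by a map $r\colon M\to C_k$. The restriction of $r$ to $C_k$ has degree one, so by the homotopy extension property we may suppose that it is the identity. Regarded as a self-map of $M$, the retraction $r$ induces $E_k$. Define $s_{i,k}(x)=(y_1,\ldots,y_n)$ by
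\begin{equation*}
y_j=\begin{cases}
x & \text{if $j=i$}\\
r(x)+\dfrac{j-i}{n}\in C_k & \text{if $j\neq i$.}
\end{cases}
\end{equation*}
The points $y_j$ with $j\neq i$ lie on $C_k$, and differ from one another and from $r(x)$. They also differ from $x$, because either $x\notin C_k$ or $x=r(x)$. So $s_{i,k}$ takes values in $F_n(M)$. For $j\neq i$, its $j$th coordinate is $r$ followed by a rotation of $C_k$, and is therefore homotopic to~$r$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first recall the standard argument for the equivalence of~(a) and~(b). The surface $M$ is aspherical, and remains so when finitely many points are removed. By induction using the fibrations $F_{n+1}(M)\to F_n(M)$, each of the manifolds $F_n(M)$ is a $K(P_n(M),1)$. By~(II), a section of $p_{\ast}$ is then induced by a map $\sigma\colon F_n(M)\to F_{n+m}(M)$ for which $p\circ\sigma$ is homotopic to the identity. Lifting this homotopy deforms $\sigma$ into a section of $p$. Conversely, a section of $p$ induces a section of $p_{\ast}$, once the base points are joined by a path in the fibre.

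If $n=1$, the map $s_{1,1}\colon M\to F_{1+m}(M)$ given by Lemma~\ref{lem:sections} for $1+m$ points is a section of $p$. So~(c) implies~(b).

Now suppose that $p$ has a section, and let $f\colon F_n(M)\to M$ be its $(n+1)$st coordinate. Then $f(x_1,\ldots,x_n)\neq x_i$ for all $1\leqslant i\leqslant n$. By Lemma~\ref{lem:homology}, there are endomorphisms $A_1,\ldots,A_n$ of $H(M)$ such that
\begin{equation*}
H(f)(v_1,\ldots,v_n)=A_1v_1+\cdots+A_nv_n\quad\text{for all $v_1,\ldots,v_n\in H(M)$.}
\end{equation*}
Set $t_i=\tr A_i\in\Z$. The $i$th coordinate of $s_{i,k}(x)$ is $x$, so $f\circ s_{i,k}$ has no fixed point. By Lemma~\ref{lem:sections}, this map induces $A_i+\sum_{j\neq i}A_jE_k$ on $H(M)$, and equation~\eqref{eq:lefschetz} gives
\begin{equation*}
t_i+\sum_{j\neq i}\tr(A_jE_k)=1\quad\text{for all $1\leqslant i\leqslant n$ and $1\leqslant k\leqslant g-1$.}
\end{equation*}
Summing over $k$ and using equation~\eqref{eq:sum}, we obtain $(g-1)t_i+\sum_{j\neq i}t_j=g-1$, that is,
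\begin{equation}\label{eq:traces}
(g-2)t_i+(t_1+\cdots+t_n)=g-1\quad\text{for all $1\leqslant i\leqslant n$.}
\end{equation}
Since $g\neq 2$, the $t_i$ are all equal, and hence
\begin{equation*}
(n+g-2)\,t_1=g-1.
\end{equation*}
Thus $n+g-2$ divides the positive integer $g-1$, which forces $n=1$. So~(b) implies~(c).
\end{proof}

\begin{rem}
Everything up to and including equation~\eqref{eq:traces} is valid for the Klein bottle ($g=2$). That equation then reduces to $t_1+\cdots+t_n=1$, which has integer solutions for every $n$, in agreement with the existence of sections for this surface. For $g\geqslant 3$, the integer $n+g-2$ is also the denominator that yields the final contradiction in~\cite{GG3}.
\end{rem}

\end{document}
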